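\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}
\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathbb Z}

\title{Optimal Update and Optimal Repair of MDS Codes\\ with Minimum Subpacketization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
An $(n,k,l)$ MDS code stores $l$ symbols on each of $n$ nodes and tolerates the loss of $r=n-k$ nodes. Changing an information symbol changes at least $r$ parity symbols, and rebuilding a node requires reading at least $l(n-1)/r$ symbols. Zigzag codes meet both bounds, for $k$ of the nodes, with subpacketization $l=r^{k-1}$. This value is known to be necessary when the parity symbols occupy $r$ dedicated nodes.

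We show that it becomes unnecessary once a node may devote a $1/r$ fraction of its space to parity. For $n\le r^2$, we construct optimal-update codes in which at least $k$ nodes have optimal access, with $l=r^{\lceil k/(r-1)\rceil}$ for even $r$ and twice that for odd $r$. This is polynomial in $n$ at every fixed rate. For even $r\ge4$, it is exactly the minimum over all MDS codes with as many optimal-access nodes, whatever their update cost.

We also prove that, for $k,r\ge2$, an MDS code with optimal update and optimal access at \emph{every} node exists if and only if $n\ge r^2$. For fixed $r$, the least subpacketization of such a code is $r^{(1+o(1))k}$. If an update may change $r+1$ parity symbols instead of $r$, then $l\le2r^{\lceil n/r\rceil}$ suffices.
\end{abstract}

\section{Introduction}

An $(n,k,l)$ MDS code over a finite field $F$ is a linear subspace of $(F^l)^n$ of dimension $kl$ in which any $k$ of the $n$ nodes determine the codeword. We write $r=n-k$ and assume $k,r\ge2$ throughout. The cut-set bound \cite{Dimakis} says that rebuilding one node from the others requires downloading at least
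\begin{equation}\label{cutset}
\frac{(n-1)\,l}{r}
\end{equation}
symbols. A node has \emph{optimal bandwidth} if this many linear combinations suffice. It has \emph{optimal access} if this many stored symbols suffice, so that it is repaired by transfer. The \emph{update cost} of a systematic code is the largest number of parity symbols that depend on one information symbol. It is at least $r$, and the code is \emph{optimal-update} if it equals $r$. One would like optimal repair, optimal update, and small subpacketization $l$ at the same time.

Optimal access alone is well understood. All nodes can have it with $l=r^{\lceil n/r\rceil}$ \cite{YB2,SVK}, and this is essentially the minimum \cite{TWB,BVK}. In particular, $l$ is polynomial in $n$ at a fixed rate. Optimal update has appeared to be far more expensive. The zigzag codes of Tamo, Wang, and Bruck \cite{Zigzag} have optimal update and $k$ optimal-access nodes with $l=r^{k-1}$. This cannot be improved for codes with $k$ information nodes and $r$ parity nodes; see \cite{Zigzag} and \cite[Figure~2]{TWB}. If only optimal bandwidth is required, the same bound holds for diagonal encoding matrices \cite{TWB}. The diagonal codes of Ye and Barg \cite{YB} give all nodes optimal bandwidth with $l=r^n$.

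Chowdhury and Vardy \cite{CV} lowered the subpacketization of optimal-update codes by relaxing the repair requirement. For $r=s^m$, their codes have $l=s^{m+n-1}$ and meet \eqref{cutset} asymptotically. This is still exponential in $n$ at every rate. Their much smaller repair-by-transfer codes come from a separate construction that does not address updates.

We keep \eqref{cutset} exact and change the placement of the parity symbols instead. Storing parity and information on the same node is the classical way to minimize update cost, as in the X-code, the B-code, and other lowest-density codes \cite{XB,XBBW,BR}. We show that it also removes the conflict between update and repair over a wide range of parameters. Put
\[
\kappa=1\ \text{ if $r$ is even},\qquad \kappa=2\ \text{ if $r$ is odd}.
\]

Our first result, Theorem~\ref{thm:main}, covers all $n\le r^2$, and hence every fixed rate once $n$ is large. It gives optimal-update codes with $k+\lfloor k/(r-1)\rfloor$ optimal-access nodes and $l=\kappa r^{\lceil k/(r-1)\rceil}$. Apart from the factor $\kappa$, no MDS code with $r\ge3$ and that many optimal-access nodes has smaller subpacketization. For example, we obtain an optimal-update $(14,10,256)$ code with $13$ optimal-access nodes. The $(14,10)$ zigzag code has $10$ such nodes and $l=262144$. Table~\ref{tab:short} gives a general comparison.

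\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
\bf Code construction&\bf Nodes meeting \eqref{cutset}&\bf By transfer?&\bf Update cost&\bf Subpacketization\\ \hline
Ye--Barg \cite{YB}&$n$&No&$r$&$r^n$\\ \hline
Chowdhury--Vardy \cite{CV}&asymptotically only&No&$r$&$s^{m+n-1}$, $r=s^m$\\ \hline
Zigzag \cite{Zigzag}&$k$&Yes&$r$&$r^{k-1}$\\ \hline
Theorem~\ref{thm:main}&$k+\lfloor k/(r-1)\rfloor$&Yes&$r$&$\kappa r^{\lceil k/(r-1)\rceil}$\\ \hline
\end{tabular}
\caption{Optimal-update MDS codes for $n\le r^2$.}\label{tab:short}
\end{table}

We next ask for optimal access at every node. Wang, Tamo, and Bruck \cite{WTB11} achieved this by modifying zigzag codes, which raised the update cost to $2r-1$. Theorems~\ref{thm:all} and~\ref{thm:threshold} show that optimal access at every node is compatible with optimal update if and only if $n\ge r^2$. At the threshold $n=r^2$, with $r\ge4$ even, our code is optimal in storage, update, access, and subpacketization simultaneously.

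Beyond the threshold, a single extra parity write matters a great deal. With update cost $r+1$ we obtain $l=\kappa r^{\lceil n/r\rceil}$. With update cost $r$, the optimum for fixed $r$ is $l=r^{(1+o(1))k}$, by Theorems~\ref{thm:all} and~\ref{thm:lower}. Table~\ref{tab:long} summarizes the constructions. Our converse results hold over every field and for every placement of the parity symbols.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
\bf Code construction&\bf By transfer?&\bf Update cost&\bf Subpacketization\\ \hline
Wang--Tamo--Bruck \cite{WTB11}&Yes&$2r-1$&$r^{k+1}$\\ \hline
Ye--Barg \cite{YB}&No&$r$&$r^n$\\ \hline
Theorem~\ref{thm:all}(a)&Yes&$r$&$\kappa r^{n-r^2+r}$\\ \hline
Theorem~\ref{thm:all}(b)&No&$r$&$\kappa r^{r+\lceil(n-r^2)/2\rceil}$\\ \hline
Theorem~\ref{thm:all}(c)&Yes&at most $r+1$&$\kappa r^{\lceil n/r\rceil}$\\ \hline
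\end{tabular}
\caption{MDS codes in which every node meets \eqref{cutset}, for $n\ge r^2$.}\label{tab:long}
\end{table}

Several ingredients come from earlier work. Letting $r$ nodes share one $r$-ary digit is due to \cite{CHLM,WTB16}. Using a parity check of one row to carry a symbol of another is the idea of piggybacking \cite{RSR}, and our pairing of symbols resembles the coupling in \cite{YB2,SVK}. One-factorizations of complete graphs were used for low-density codes in \cite{XBBW}. The new step is to \emph{move} a symbol from one check to another rather than copy it. The location of the parity symbols lets us do this without losing the MDS property.

Some questions remain open. Our coefficients are chosen generically, so the field is large. For $n>r^2$ with $r$ growing, our upper and lower bounds on $l$ for update cost $r$ do not match. Our converses concern repair by transfer. We do not settle the conjectured minimum subpacketization for general linear repair \cite{AG}, nor the general tradeoff between bandwidth and subpacketization discussed in \cite{CV,ZLH}.

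Section~\ref{sec:background} gives background on updates and repair. Section~\ref{sec:main} constructs the codes for $n\le r^2$, and Section~\ref{sec:all} extends them to $n\ge r^2$. Section~\ref{sec:converse} proves the converse results, with one lemma deferred to Appendix~\ref{app}.

\section{Updating and Repairing MDS Codes}\label{sec:background}

This section recalls the structure of optimal-update codes and then describes repair by transfer in terms of the dual code.

\subsection{General overview}

Let $\C$ be an $(n,k,l)$ MDS code. We call its $nl$ coordinates \emph{symbols}. Let $N_i$ be the set of symbols of node $i$, and let $N_B=\bigcup_{i\in B}N_i$. A word \emph{meets} node $i$ if it is nonzero on $N_i$. Every nonzero word of $\C$ meets at least $r+1$ nodes. The dual code $\C^\perp$ is an $(n,r,l)$ MDS code. Hence its nonzero words meet at least $k+1$ nodes, and the restriction $\C^\perp\to F^{N_B}$ is bijective whenever $|B|=r$.

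A systematic encoding designates $kl$ \emph{information symbols}, which take arbitrary values and determine the other $rl$ \emph{parity symbols}. For an information symbol $x$, let $g_x\in\C$ equal $1$ at $x$ and $0$ at the other information symbols. For a parity symbol $p$, let $h_p\in\C^\perp$ equal $1$ at $p$ and $0$ at the other parity symbols. Then $h_p(x)=-g_x(p)$. If this value is nonzero, we call $x$ and $p$ \emph{neighbors} and write $x\sim p$. The update cost is the largest number of neighbors of an information symbol. The following fact is standard; compare \cite{BR}.

\begin{lemma}\label{lem:sparse}
In an optimal-update code, the support of each $g_x$ consists of $r+1$ symbols in distinct nodes, and the support of each $h_p$ consists of $k+1$ symbols in distinct nodes.
\end{lemma}

\begin{proof}
The word $g_x$ has $r+1$ nonzero symbols and meets at least $r+1$ nodes. Each $h_p$ meets at least $k+1$ nodes, so each of the $rl$ parity symbols has at least $k$ neighbors. There are exactly $rkl$ neighboring pairs, so equality holds.
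\end{proof}

\subsection{Repair by transfer}

For each optimal-access node $i$, fix a set $D_i$ of $(n-1)l/r$ symbols outside $N_i$ that determine node $i$. Put $\overline D_i=D_i\cup N_i$, and let $W_i$ be the space of dual words supported on $\overline D_i$.

\begin{lemma}\label{lem:repair}
Let $i$ be an optimal-access node, and let $B$ be a set of $r$ other nodes.
\begin{enumerate}
\item[(a)] The restrictions $W_i\to F^{N_i}$ and $W_i\to F^{D_i\cap N_B}$ are bijective.
\item[(b)] A dual word whose restriction to $N_B$ is supported on $D_i$ belongs to $W_i$.
\item[(c)] If a codeword vanishes on $N_i$, then its restriction to $D_i$ is zero or meets at least $r+1$ nodes.
\end{enumerate}
\end{lemma}

\begin{proof}
Each symbol of $N_i$ is a linear function of the symbols in $D_i$, so the first restriction is onto. The second is injective. Thus $l\le\dim W_i\le|D_i\cap N_B|$. The right side has average $l$ over all $B$, which proves (a). Part (b) follows because a dual word is determined by its restriction to $N_B$. For (c), suppose that the restriction to $D_i$ meets at most $r$ nodes, and choose $B$ to contain them. The restriction is orthogonal to $W_i$, so it is zero by (a).
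\end{proof}

The next lemma underlies the known bounds for optimal access \cite{TWB,BVK}. We include a short proof.

\begin{lemma}\label{lem:depth}
If some symbol lies in $D_i$ for $m$ optimal-access nodes $i$, then $l\ge r^{\min\{m,k-1\}}$.
\end{lemma}

\begin{proof}
Let $I$ be a set of optimal-access nodes with $1\le|I|\le k-1$. Put $W_I=\bigcap_{i\in I}W_i$ and $D_I=\bigcap_{i\in I}D_i$. By Lemma~\ref{lem:repair}(b), we have $\dim W_I=|D_I\cap N_B|$ for every set $B$ of $r$ nodes outside $I$. There are at least $r+1$ nodes outside $I$, so each contains exactly $(\dim W_I)/r$ symbols of $D_I$.

If $j\notin I$ has optimal access, then $W_{I\cup\{j\}}$ restricts injectively to $D_I\cap N_j$. Hence $\dim W_{I\cup\{j\}}\le(\dim W_I)/r$. By induction, each node outside $I$ contains at most $l/r^{|I|}$ symbols of $D_I$. The lemma follows.
\end{proof}

\section{Optimal-Update Codes with Minimum Subpacketization}\label{sec:main}

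Recall that dedicated parity nodes force $l\ge r^{k-1}$ in an optimal-update code whose information nodes have optimal access. In this section we bring the exponent down to $\lceil k/(r-1)\rceil$. Note that $n\le r^2$ is equivalent to $k\le r(r-1)$.

\begin{theorem}\label{thm:main}
Let $n\le r^2$ and $|F|\ge\binom nr+2$. There is an optimal-update $(n,k,l)$ MDS code over $F$ with
\[
l=\kappa\,r^{\lceil k/(r-1)\rceil}
\]
in which $k+\lfloor k/(r-1)\rfloor$ nodes have optimal access. At most one of the remaining nodes stores information symbols, and none does if $r-1$ divides $k$.

If $r\ge3$, then every $(n,k,l)$ MDS code with this many optimal-access nodes has $l\ge r^{\lceil k/(r-1)\rceil}$.
\end{theorem}

Fix $1\le t\le r$. We index the rows of the array, called \emph{stripes}, by
\[
\Sigma=\Z_r^t\quad\text{for even $r$},\qquad
\Sigma=\Z_r^t\times\{1,-1\}\quad\text{for odd $r$}.
\]
A stripe $\sigma$ has digits $\sigma_0,\dots,\sigma_{t-1}$ and, for odd $r$, a sign. There is one \emph{check} $(\sigma,b)$ for each stripe $\sigma$ and each \emph{color} $b\in\Z_r=\{0,\dots,r-1\}$.

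\begin{definition}
For $0\le v<t$ and a color $b\ne v$, define $\mu_{v,b}:\Sigma\to\Sigma$ as follows.
\begin{itemize}
\item For even $r$, fix a partition of the edges of the complete graph on $\Z_r$ into perfect matchings $M_d$, where $d\in\Z_r\setminus\{0\}$. Replace $\sigma_v$ by its partner in $M_{b-v}$.
\item For odd $r$, let $\epsilon$ be the sign of $\sigma$. Replace $\sigma_v$ by $\sigma_v+\epsilon(b-v)$ and reverse the sign.
\end{itemize}
\end{definition}

In both cases $\mu_{v,b}$ is an involution that changes no digit other than digit $v$. As $b$ runs over the colors other than $v$, digit $v$ of $\mu_{v,b}\sigma$ takes each value other than $\sigma_v$ exactly once.

\begin{construction}\label{con:core}
The nodes form $r$ groups, indexed by the colors. For $v<t$, choose a partition of $\Z_r$, and let group $v$ have one node for each part. A node \emph{owns} a stripe $\sigma$ if its part contains $\sigma_v$. For $v\ge t$, group $v$ is a single node that owns all stripes. Thus every stripe has exactly one owner in each group.

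A node $j$ of group $v$ stores one symbol $(j,\sigma)$ for each stripe $\sigma$.
\begin{itemize}
\item If $j$ owns $\sigma$, then $(j,\sigma)$ is a parity symbol, incident only with the check $(\sigma,v)$.
\item Otherwise $(j,\sigma)$ is an information symbol, incident with one check of each color $b$. If $b\ne v$ and $j$ owns $\mu_{v,b}\sigma$, this check is $(\mu_{v,b}\sigma,b)$, and we call the incidence \emph{displaced}. In all other cases it is $(\sigma,b)$.
\end{itemize}
We also allow \emph{ordinary nodes}, which belong to no group. Each symbol $(j,\sigma)$ of an ordinary node is an information symbol, incident with the $r$ checks $(\sigma,b)$.

Give each incidence $e$ a nonzero coefficient $\lambda_e\in F$. The code consists of the arrays for which, at every check, the weighted sum of the incident symbols is zero.
\end{construction}

Ordinary nodes are needed only in Section~\ref{sec:all}. Every check contains exactly one parity symbol, and that symbol appears in no other check. The code is therefore systematic, with update cost $r$.

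\begin{example}
Let $r=4$ and $t=1$, and partition $\Z_4$ into singletons. Let $M_b$ match $a$ with $a\oplus b$, the bitwise sum. We get a $(7,3,4)$ code. Node $u$ of group $0$ stores information symbols $x_{u,a}$ in the stripes $a\ne u$. Writing $p_{b,a}$ for the parity symbol of check $(a,b)$, the array is
\[
\begin{array}{|c|c|c|c|c|c|c|}\hline
p_{0,0}&x_{1,0}&x_{2,0}&x_{3,0}&p_{1,0}&p_{2,0}&p_{3,0}\\
x_{0,1}&p_{0,1}&x_{2,1}&x_{3,1}&p_{1,1}&p_{2,1}&p_{3,1}\\
x_{0,2}&x_{1,2}&p_{0,2}&x_{3,2}&p_{1,2}&p_{2,2}&p_{3,2}\\
x_{0,3}&x_{1,3}&x_{2,3}&p_{0,3}&p_{1,3}&p_{2,3}&p_{3,3}\\ \hline
\end{array}
\]
The symbol $p_{0,0}$ is a combination of $x_{1,0},x_{2,0},x_{3,0}$. For $b\ne0$, the symbol $p_{b,0}$ uses the same list with $x_{b,0}$ replaced by $x_{0,b}$. The six surviving symbols of the first row thus determine the first column, which meets \eqref{cutset}.
\end{example}

\begin{lemma}\label{lem:access}
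In Construction~\ref{con:core}, every node whose part is a singleton has optimal access.
\end{lemma}

\begin{proof}
Let $j$ be the node of group $v$ with part $\{u\}$. It owns the set $\Sigma_j=\{\tau:\tau_v=u\}$, which contains a $1/r$ fraction of the stripes. Read these stripes from all other nodes, and consider a check $(\tau,b)$ with $\tau\in\Sigma_j$.

Suppose that a symbol $(j',\sigma)$ with $j'\ne j$ is incident with this check. Either $\sigma=\tau$, or the incidence is displaced. In the latter case $j'$ owns $\tau$, so $j'$ is not in group $v$, and hence $\sigma_v=\tau_v$. In both cases the symbol has been read.

The check contains exactly one symbol of node $j$. It is $(j,\tau)$ if $b=v$, and $(j,\mu_{v,b}\tau)$ otherwise. We can therefore compute this symbol. Every symbol of $j$ occurs in this way, since for $\sigma\notin\Sigma_j$ there is a color $b$ with $\mu_{v,b}\sigma\in\Sigma_j$.
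\end{proof}

The MDS property rests on the following lemma.

\begin{lemma}\label{lem:matching}
For every set $R$ of $r$ nodes in Construction~\ref{con:core}, there is a perfect matching, consisting of incidences, between the symbols of $R$ and the checks.
\end{lemma}

\begin{proof}
Distribute the $r$ colors as follows. A group $v$ with $m\ge1$ nodes in $R$ receives $m$ colors, one of which is $v$. Each ordinary node of $R$ receives one color $b$, and we match its symbol in stripe $\sigma$ to $(\sigma,b)$.

Fix a group $v$ with $m\ge1$ nodes in $R$ and with color set $K$. From now on we consider only the symbols of these $m$ nodes, and owners are taken in group $v$. We will put nonnegative weights on their incidences with $\Sigma\times K$ so that every symbol and every check has total weight $1$. Hall's theorem then gives a perfect matching. Call a stripe \emph{marked} if its owner belongs to $R$.

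In an unmarked stripe $\sigma$, all $m$ symbols are information symbols, and all are incident with $(\sigma,v)$. For $b\ne v$, only the symbol of the owner of $\mu_{v,b}\sigma$ can fail to be incident with $(\sigma,b)$. Any two of the symbols are thus jointly incident with all of $\{\sigma\}\times K$. By Hall's theorem, we can match the $m$ symbols to these $m$ checks. Give the matching edges weight $1$.

In a marked stripe, give weight $1$ to the incidence of the parity symbol. For each of the other $m-1$ symbols, give weight $1/(m-1)$ to each of its incidences with color in $K\setminus\{v\}$, whether displaced or not. All remaining weights are zero.

Every symbol has total weight $1$. A displaced incidence always ends in a marked stripe, so the checks of unmarked stripes have total weight $1$. So do the checks of color $v$. It remains to consider $(\sigma,b)$ with $\sigma$ marked and $b\in K\setminus\{v\}$. Put $\tau=\mu_{v,b}\sigma$, and let $j$ and $j'$ own $\sigma$ and $\tau$, respectively. The only symbol outside stripe $\sigma$ that can be incident with $(\sigma,b)$ is $(j,\tau)$.
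\begin{itemize}
\item Suppose that $j'\in R$ and $j'\ne j$. Then $(\sigma,b)$ receives $1/(m-1)$ from every information symbol in stripe $\sigma$ except $(j',\sigma)$. Since $\tau$ is marked, it also receives $1/(m-1)$ from $(j,\tau)$.
\item Otherwise it receives $1/(m-1)$ from all $m-1$ information symbols in stripe $\sigma$. It receives nothing from $(j,\tau)$, which is a parity symbol or lies in an unmarked stripe.
\end{itemize}
In either case the total is $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $k=q(r-1)+s$ with $0\le s<r-1$, and let $t=\lceil k/(r-1)\rceil$. In the first $q$ groups, partition $\Z_r$ into singletons. If $s>0$, use $s$ singletons and one further part in the next group. Use no ordinary nodes. The number of nodes is $r+q(r-1)+s=n$, and $l=|\Sigma|=\kappa r^t$. By Lemma~\ref{lem:access}, the $qr+s=k+q$ singleton nodes have optimal access. The only other node that stores information is the further part that appears when $s>0$.

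Regard the $\lambda_e$ as variables. For a set $R$ of $r$ nodes, let $H_R$ be the square submatrix of the parity-check matrix on the symbols of $R$. Setting the variables to $1$ on the matching of Lemma~\ref{lem:matching}, and to $0$ elsewhere, shows that $\det H_R$ is a nonzero polynomial. Hence
\begin{equation}\label{poly}
\prod_e\lambda_e\cdot\prod_R\det H_R
\end{equation}
is nonzero. Its degree in each variable is at most $\binom nr+1<|F|$, so it is nonzero at some point over $F$. With these coefficients, the code is MDS.

For the lower bound, consider any code with a set of $qr+s$ optimal-access nodes. If some node is outside this set, its symbols lie in $(qr+s)/r$ of the corresponding sets $D_i$ on average, so one of them lies in at least $t$. Otherwise $n=r^2$, and the symbols of any node lie in $(r^2-1)/r$ sets on average, so one lies in at least $r=t$. For $r\ge3$ we have $t\le\lceil k/2\rceil\le k-1$, and Lemma~\ref{lem:depth} gives $l\ge r^t$.
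\end{proof}

\section{Optimal Repair of All Nodes}\label{sec:all}

When $n=r^2$, every node in Theorem~\ref{thm:main} has optimal access. We now lengthen this code by adding ordinary nodes.

\begin{theorem}\label{thm:all}
Let $n\ge r^2$. In each of the following cases, an $(n,k,l)$ MDS code with the stated properties exists over every finite field with $|F|\ge l\binom nr$.
\begin{enumerate}
\item[(a)] Optimal update, optimal access at all nodes, and $l=\kappa r^{n-r^2+r}$.
\item[(b)] Optimal update, optimal bandwidth at all nodes, and $l=\kappa r^{r+\lceil(n-r^2)/2\rceil}$.
\item[(c)] Update cost at most $r+1$, optimal access at all nodes, and $l=\kappa r^{\lceil n/r\rceil}$.
\end{enumerate}
\end{theorem}

The added nodes are repaired using the invariant-subspace framework of \cite{TWB}.

\begin{definition}
A \emph{repair family} of size $m$ in $F^L$ consists of row spaces $S_1,\dots,S_m$ of dimension $L/r$ and invertible $L\times L$ matrices $A_{j,b}$, for $1\le j\le m$ and $b\in\Z_r$, such that
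\begin{equation}\label{family}
S_iA_{j,b}=S_i\quad(i\ne j),\qquad \sum_{b}S_jA_{j,b}=F^L.
\end{equation}
For $m=0$ we take $L=1$. We identify $S_i$ with a matrix whose rows form a basis of it.
\end{definition}

\begin{construction}\label{con:long}
Take Construction~\ref{con:core} with $t=r$, with all parts singletons, and with $m=n-r^2$ ordinary nodes. Fix a repair family of size $m$ in $F^L$. Replace each symbol $(j,\sigma)$ by a column vector $C_{j,\sigma}\in F^L$, and each check by a vector equation. An incidence $e$ of color $b$ contributes $\lambda_eA_{j,b}C_{j,\sigma}$ if $j$ is ordinary, and $\lambda_eC_{j,\sigma}$ otherwise.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The code in Construction~\ref{con:long} has $l=\kappa r^rL$. The substitution given by Lemma~\ref{lem:matching} turns $H_R$ into a matrix with one invertible block in each block row and block column. Thus \eqref{poly} is again nonzero. Its degree in each variable is at most $L\binom nr+1<|F|$, so suitable nonzero coefficients make the code MDS.

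The $r^2$ nodes in the groups have optimal access, by the proof of Lemma~\ref{lem:access} applied to whole vectors. To repair an ordinary node $i$, download $S_iC_{j,\sigma}$ for all $j\ne i$ and all $\sigma$. This meets \eqref{cutset}. Multiply the check $(\sigma,b)$ on the left by $S_i$. By the first condition in \eqref{family}, all terms other than the one from node $i$ are known. We thus learn $S_iA_{i,b}C_{i,\sigma}$ for every $b$. By the second condition, these determine $C_{i,\sigma}$. The repair is by transfer if $S_i$ is spanned by unit vectors.

It remains to choose the family. We start from three families in $F^r$, with standard basis $(e_u)_{u\in\Z_r}$.
\begin{enumerate}
\item[(a)] Size $1$: let $S_1=\langle e_0\rangle$, and let $A_{1,b}$ be the cyclic shift by $b$, as in \cite{Zigzag}.
\item[(b)] Size $2$: add $S_2=\langle\sum_ue_u\rangle$ and $A_{2,b}=\operatorname{diag}(\gamma_0^b,\dots,\gamma_{r-1}^b)$, with distinct nonzero $\gamma_u$. Shifts preserve $S_2$, diagonal matrices preserve $S_1$, and the spaces $S_2A_{2,b}$ are spanned by the rows of a Vandermonde matrix. For related codes with $r=2$, see \cite{LTP}.
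\item[(c)] Size $r$, indexed by $u\in\Z_r$: let $S_u=\langle e_u\rangle$ and $A_{u,0}=I$. For $b\ne0$, obtain $A_{u,b}$ from $I$ by putting a $1$ in position $(u,u+b)$. This matrix sends $e_u$ to $e_u+e_{u+b}$ and fixes the other unit vectors. Compare \cite{CHLM,WTB16}.
\end{enumerate}
A family of size $c$ in $F^r$ yields one of size $cd$ in $(F^r)^{\otimes d}$. Place a copy in each tensor factor, extending its subspaces by $F^r$ and its matrices by $I$ in the other factors. Conditions \eqref{family} are preserved. Take $d=\lceil m/c\rceil$ and discard any surplus members. This gives the three stated values of $l$.

In (a) and (b), every column of every $A_{j,b}$ has one nonzero entry, so the update cost is $r$. In (c), a given column has at most $r+1$ nonzero entries in $A_{j,0},\dots,A_{j,r-1}$ together. In (a) and (c), each $S_i$ is spanned by unit vectors.
\end{proof}

\section{Limits of Optimal-Update Codes}\label{sec:converse}

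We now show that the condition $n\ge r^2$ in Theorem~\ref{thm:all}(a) is necessary, and we bound the subpacketization from below.

\begin{theorem}\label{thm:threshold}
If every node of an optimal-update $(n,k,l)$ MDS code has optimal access, then every node stores at most $l/r$ parity symbols. Consequently $n\ge r^2$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Consider an optimal-update $(n,k,l)$ MDS code.
\begin{enumerate}
\item[(a)] If every node that stores information has optimal access, then
\[
\log_rl\ \ge\ k-2(r-1)\,k^{1-1/(r-1)}.
\]
\item[(b)] If every node has optimal access, $r\ge3$, $r$ divides $n$, and $n>r^2$, then $l\ge r^{n/r+1}$.
\end{enumerate}
\end{theorem}

For fixed $r$, part (a) matches the exponent in Theorem~\ref{thm:all}(a) up to a factor $1+o(1)$. Under the hypotheses of part (b), the update cost $r+1$ in Theorem~\ref{thm:all}(c) is the least possible at that subpacketization.

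For the rest of the paper, the code is optimal-update. For an optimal-access node $i$, split the parity symbols in $\overline D_i$ into
\[
G_i=\{p:h_p\in W_i\},\qquad E_i=\{p\in\overline D_i:h_p\notin W_i\}.
\]
We call the members of $E_i$ \emph{exceptional}. Let $W_i'$ be the space of dual words supported on $E_i$.

\begin{lemma}\label{lem:structure}
Let $i$ be an optimal-access node, and let $B$ be a set of $r$ other nodes.
\begin{enumerate}
\item[(a)] If $p\notin G_i$, then at most one symbol in the support of $h_p$ belongs to $\overline D_i$. In particular, no member of $E_i$ has a neighbor in $\overline D_i$.
\item[(b)] The restrictions $W_i'\to F^{E_i\cap N_i}$ and $W_i'\to F^{E_i\cap N_B}$ are bijective, and $|G_i|=l-|E_i\cap N_i|$.
\item[(c)] Every information symbol $x\in N_i$ has exactly one neighbor in $G_i$. We denote it by $x^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $h_p\notin W_i$, then Lemma~\ref{lem:repair}(b) shows that at most $r-1$ of the nodes other than $i$ have no support of $h_p$ outside $D_i$. So at least $k$ of the $k+1$ support symbols lie outside $\overline D_i$. This proves (a).

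Every $w\in W_i$ equals $\sum_{p\in G_i\cup E_i}w(p)h_p$. The partial sum over $E_i$ lies in $W_i$, so it vanishes outside $\overline D_i$. By (a), it also vanishes at the information symbols in $\overline D_i$. Hence
\[
W_i=\langle h_p:p\in G_i\rangle\oplus W_i'.
\]
The first summand vanishes on $E_i$, while the second is supported there. Both bijections in Lemma~\ref{lem:repair}(a) therefore split along this decomposition, which proves (b). In particular, the words $h_p$ with $p\in G_i$ restrict to a basis of $F^{N_i\setminus E_i}$. Each restriction has weight one by Lemma~\ref{lem:sparse}, which proves (c).
\end{proof}

An exceptional symbol would mean that the repair relies on cancellation among several checks. The next lemma, proved in Appendix~\ref{app}, rules this out.

\begin{lemma}\label{lem:exceptional}
If every node has optimal access, then $E_i=\varnothing$ for all $i$.
\end{lemma}

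\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Suppose that node $i$ stores $\pi$ parity symbols. By Lemmas~\ref{lem:structure} and~\ref{lem:exceptional}, the set $\overline D_i$ contains exactly $l$ parity symbols, all in $G_i$. So $D_i$ contains $l-\pi$ parity symbols. It also contains all neighbors of the $\pi$ parity symbols in $N_i$, and by Lemma~\ref{lem:sparse} these are $k\pi$ distinct information symbols. Thus
\[
l-\pi+k\pi\ \le\ |D_i|=l+\frac{(k-1)l}{r},
\]
so $\pi\le l/r$. Summing over the nodes gives $rl\le nl/r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
With $i$ ranging over the optimal-access nodes, define
\[
P(p)=\{i:p\in G_i\},\qquad T(x)=\{i:x\in D_i\},\qquad m=\max_p|P(p)|.
\]
Given at most $k-1$ nodes in $P(p)$, the word $h_p$ has a support symbol outside these nodes, and that symbol lies in each of their sets $D_i$. Lemma~\ref{lem:depth} therefore gives
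\begin{equation}\label{depth}
l\ge r^{\min\{m,k-1\}}.
\end{equation}

Let $x\in N_j$ be an information symbol. For $p\sim x$ we have $P(p)\subseteq T(x)\cup\{j\}$, and $j\in P(p)$ exactly when $p=x^*$. Put $\delta(x)=|T(x)\setminus P(x^*)|$. Then
\begin{equation}\label{step}
|P(p)|\le|T(x)|=|P(x^*)|-1+\delta(x)\qquad(p\sim x,\ p\ne x^*).
\end{equation}
Now fix $p$. At most $|P(p)|\le m$ symbols $x$ satisfy $x^*=p$. If $x$ is one of them and $i\in T(x)\setminus P(p)$, then by Lemma~\ref{lem:structure}(a), $x$ is the only support symbol of $h_p$ in $\overline D_i$. So $i$ is one of the $r-1$ nodes that $h_p$ does not meet, and $i$ determines $x$. Hence
\begin{equation}\label{budget}
\sum_{x:\,x^*=p}\delta(x)\le r-1.
\end{equation}

For (a), let $z=k^{1/(r-1)}$ and $Z=\sum_pz^{|P(p)|}$. Since $d\mapsto z^d-1$ is superadditive, \eqref{budget} implies $\sum_{x^*=p}z^{\delta(x)}\le m+z^{r-1}=m+k$. Using \eqref{step}, we obtain
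\[
(k-m)Z\ \le\sum_{x\sim p,\ p\ne x^*}z^{|P(p)|}
\ \le\ (r-1)\sum_xz^{|P(x^*)|-1+\delta(x)}
\ \le\ \frac{(r-1)(m+k)}{z}\,Z.
\]
Thus either $m\ge k$, or $m\ge k-2(r-1)k/z$. In both cases (a) follows from \eqref{depth}.

For (b), there are $kl$ information symbols and $rl$ parity symbols, and $k/r>r-1$. So \eqref{budget} forces $\delta(x)=0$ for some $x$. By \eqref{step}, the function $|P(p)|$ is then not constant. Its average is $n/r$, since $|G_i|=l$ for all $i$ by Lemma~\ref{lem:exceptional}. Hence $m\ge n/r+1$. The hypotheses imply $n/r+1\le k-1$, and \eqref{depth} finishes the proof.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:exceptional}}\label{app}

Assume that every node has optimal access and that some $E_i$ is nonempty. Averaging Lemma~\ref{lem:structure}(b) over $B$ gives, for every $i$,
\begin{equation}\label{Ecount}
|E_i\cap D_i|=\frac{n-1}{r}\,|E_i\cap N_i|.
\end{equation}
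So the set $Q=\bigcup_i(E_i\cap D_i)$ is nonempty. We will show that $k\ge2r-2$ and also that $k\le2r-4$. For an information symbol $x$, let $d_i(x)$ be the number of its neighbors in $D_i$.

\begin{claim}\label{cl:large}
We have $r\ge3$ and $k\ge2r-2$. Moreover, every $p\in E_i\cap N_i$ satisfies
\[
\sum_{x\sim p}\bigl(d_i(x)-1\bigr)\ge(r-1)^2 .
\]
\end{claim}

\begin{proof}
Let $p\in E_i\cap N_i$ and $x\sim p$. Then $x\notin\overline D_i$, so all neighbors of $x$ in $D_i$ belong to $E_i$. Since $g_x$ is nonzero on $N_i$, it is nonzero on $D_i$. Thus $1\le d_i(x)\le r-1$.

Partition the $k$ neighbors of $p$ into classes according to the restriction of $g_x/g_x(p)$ to $D_i$. A class of size $s$ has a common neighbor $q\in D_i$ for which $\lambda=g_x(q)/g_x(p)$ is constant on the class. The nonzero dual word $h_q-\lambda h_p$ has at most $2+2(k-s)$ nonzero symbols. It needs at least $k+1$, so $s\le\lceil k/2\rceil<k$.

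If $x$ and $y$ are in different classes, apply Lemma~\ref{lem:repair}(c) to $g_x/g_x(p)-g_y/g_y(p)$ to get
\begin{equation}\label{pair}
d_i(x)+d_i(y)\ge r+1.
\end{equation}
There are at least two classes, so $d_i(x)\ge2$ for all $x\sim p$. In particular $r\ge3$. List the neighbors class by class, and pair positions $a$ and $a+\lceil k/2\rceil$ for $1\le a\le\lfloor k/2\rfloor$. Each pair satisfies \eqref{pair}, and hence
\begin{equation}\label{pairs}
\sum_{x\sim p}\bigl(d_i(x)-1\bigr)\ge\lfloor k/2\rfloor(r-1).
\end{equation}

Conversely, let $x$ have a neighbor in $E_i\cap D_i$. Then $x\notin\overline D_i$, so the restriction of $g_x$ to $D_i$ is nonzero and meets at most $r$ nodes. By Lemma~\ref{lem:repair}(c), $x$ has a neighbor in $N_i$. This neighbor is unique and belongs to $E_i$. Counting neighboring pairs now gives
\[
\sum_{p\in E_i\cap N_i}\ \sum_{x\sim p}d_i(x)=k\,|E_i\cap D_i|.
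\]
By \eqref{Ecount}, the average of $d_i(x)-1$ in this sum is $(k-1)/r$. Since $d_i(x)\ge2$, we get $k\ge r+1$. By \eqref{pairs}, we also get $k(k-1)/r\ge(k-1)(r-1)/2$, that is, $k\ge r(r-1)/2$. The first bound for $r=3$ and the second for $r\ge4$ give $k\ge2r-2$. The last assertion now follows from \eqref{pairs}.
\end{proof}

\begin{claim}\label{cl:separate}
If $q\in Q\cap G_j$, then $q\in N_j$.
\end{claim}

\begin{proof}
Suppose that $q\in E_i\cap D_i$ and $q\in G_j\setminus N_j$. Then $i\ne j$ and $q\in D_j$. Choose a set $B$ of $r$ nodes that contains the node of $q$ and avoids $i$ and $j$. Let $w$ be the dual word whose restriction to $N_B$ is the unit vector at $q$. By Lemma~\ref{lem:structure}(b), $w\in W_i'$, so $w$ vanishes at every information symbol.

By Lemma~\ref{lem:repair}(b), we also have $w\in W_j$. The word $h_q\in W_j$ is nonzero at some $x\in N_j$. This $x$ is an information symbol, and $x^*=q$. By Lemma~\ref{lem:structure}, $q$ is the only neighbor of $x$ in $G_j\cup E_j$. Therefore
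\[
w(x)=\sum_{p\in G_j\cup E_j}w(p)h_p(x)=h_q(x)\ne0,
\]
a contradiction.
\end{proof}

Call a triple $(q,y,j)$ a \emph{defect} if $q\in Q\setminus N_j$, $y\sim q$, and $y\in D_j$. Let $\Delta$ be the number of defects.

\begin{claim}\label{cl:few}
We have $\Delta\le(r-2)|Q|$. Moreover, in every defect $(q,y,j)$, the symbol $y$ has a neighbor in $N_j$.
\end{claim}

\begin{proof}
In a defect, $q\notin G_j$ by Claim~\ref{cl:separate}. So $y$ is the only support symbol of $h_q$ in $\overline D_j$. Thus $q$ and $j$ determine $y$, the node $j$ is one of the $r-1$ nodes that $h_q$ does not meet, and $q\notin D_j$. A node $i$ with $q\in E_i\cap D_i$ is also one of these $r-1$ nodes, and it cannot serve as $j$. This leaves at most $r-2$ defects for each $q$.

Since $y\in D_j$ and $q\notin D_j$, the restriction of $g_y$ to $D_j$ is nonzero and meets at most $r$ nodes. Lemma~\ref{lem:repair}(c) gives the second assertion.
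\end{proof}

We finish by bounding $\Delta$ from below. Let $d(x)$ be the number of neighbors of $x$ in $Q$, so that $\sum_xd(x)=k|Q|$. Consider an information symbol $x\in N_j$, and let $i$ be the node of $p=x^*$. By Claim~\ref{cl:separate}, $p\notin Q$, so $d(x)\le r-1$.

\emph{Case 1: $p\in G_i$.} Then $x\in D_i$, and each of the $d(x)$ triples $(q,x,i)$ with $x\sim q\in Q$ is a defect. Different symbols $x$ give different triples. So the sum of $d(x)$ over Case~1 is at most $\Delta$.

\emph{Case 2: $p\in E_i$.} Every neighbor $y\ne x$ of $p$ lies in $D_j$, because $p\in G_j$. Such a symbol $y$ has $d_i(y)$ neighbors in $E_i\cap D_i\subseteq Q$, and at most one of them is in $N_j$. By Claim~\ref{cl:large}, the number of defects $(q,y,j)$ obtained from $x$ in this way is at least
\[
\sum_{y\sim p,\ y\ne x}\bigl(d_i(y)-1\bigr)\ \ge\ (r-1)^2-(r-2)\ \ge\ (r-2)\,d(x).
\]
A given defect $(q,y,j)$ is obtained from at most $r-2$ symbols $x$. Indeed, $x$ is determined by $j$ and $p$, and $p$ is a neighbor of $y$ that differs both from $q$ and from the neighbor of $y$ in $N_j$. Since $r\ge3$, the sum of $d(x)$ over Case~2 is also at most $\Delta$.

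Together with Claim~\ref{cl:few}, the two cases give
\[
k|Q|\le2\Delta\le(2r-4)|Q|.
\]
This contradicts Claim~\ref{cl:large} and proves the lemma. \qed

\end{document}
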